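\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\iu}{\mathsf{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Near-optimal eigenpair extraction by a graded Rayleigh--Ritz procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
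Ritz vectors can miss an interior eigenvector of a Hermitian matrix $A$ even when the trial subspace almost contains it.
We prove that every subspace has an orthonormal basis that diagonalizes the residual norms $\norm{(A-tI)w}$ up to an absolute constant, for all real shifts $t$ at once.
The basis is computed deterministically, by splitting the subspace into orthogonal pieces and applying the standard Rayleigh--Ritz procedure to each piece.
It contains near-best approximations to all eigenvectors and eigenspaces, whatever the dimension of the subspace and the distribution of the eigenvalues.
For non-Hermitian and nonlinear problems, we give a deterministic extraction of all eigenvalues in a disc, with arbitrary Jordan structure and with constants independent of the subspace.
\end{abstract}

\section{Introduction}
Our starting point is a question about the approximate eigenvectors hidden in a subspace.
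\begin{question}\label{Q}
Let $A\in\C^{n\times n}$ be Hermitian, and let $W$ be an orthonormal basis of an $m$-dimensional subspace $\W$. Given $W$ and $AW$, but no target, can we compute one orthonormal basis of $\W$ that contains near-best approximations to all eigenvectors of $A$?
\end{question}

The standard Rayleigh--Ritz procedure returns an orthonormal basis and works well at the ends of the spectrum. In the interior, a spurious Ritz value may approach a genuine one, and the two Ritz vectors then mix. Its convergence theory therefore assumes that the Ritz values stay separated \cite{JiaStewart}.
Shao \cite{Shao} recently removed this assumption by using a Gaussian test space, also for non-Hermitian and nonlinear problems. For a simple eigenvalue and a sufficiently small angle $\epsilon$ between the eigenvector and $\W$, this randomized procedure has error $\order(\epsilon)$ with probability $1-4\delta$. The constant in its eigenvector bound grows like $m/\sqrt{\delta}$. The compressed problem is no longer Hermitian, and \cite{Shao} leaves open how to preserve this structure.

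We answer Question~\ref{Q} with a \emph{graded Rayleigh--Ritz} (GRR) procedure, summarized in Algorithm~\ref{alg}. It returns an orthonormal basis $x_1,\dots,x_m$ of $\W$ such that
\begin{equation}\label{eq:main}
\Gamma^{-2}\sum_{j}\abs{c_j}^2\norm{(A-t)x_j}^2
\leq\Bigl\lVert(A-t)\sum_{j}c_jx_j\Bigr\rVert^2
\leq\Gamma^{2}\sum_{j}\abs{c_j}^2\norm{(A-t)x_j}^2
\end{equation}
for all $t\in\R$ and $c\in\C^m$, where $\Gamma$ is an absolute constant (Theorem~\ref{thm:main}).
For one fixed $t$, the right singular vectors of $(A-t)W$ give \eqref{eq:main} with $\Gamma=1$. The content of the theorem is that one basis serves all shifts.

Inequality \eqref{eq:main} says that no combination of the $x_j$ has a much smaller residual than the best $x_j$. It needs no spectral gap, no simplicity and no smallness of an angle. For an eigenpair $(\lambda,v)$ with gap $g$, it gives a basis vector with
\[
\sin\angle(v,x_j)\leq\Gamma\,\frac{\eta}{g}
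\quad\text{and}\quad
\abs{x_j^{\Ht}Ax_j-\lambda}\leq\Gamma^2\,\frac{\eta^2}{g},
\qquad\text{where}\quad \eta=\min_{w\in\W,\ \norm{w}=1}\norm{(A-\lambda)w}.
\]
This holds for all simple eigenvalues simultaneously, and there is a version for arbitrary clusters (Corollary~\ref{cor}).

\begin{algorithm2e}[ht]
\caption{GRR procedure for Hermitian eigenvalue problems}\label{alg}
\KwIn{An orthonormal basis $W\in\C^{n\times m}$ and the product $AW$\;}
Set aside the exact eigenvectors of $A$ in $\W$, and form $H=W^{\Ht}AW$ and $R=AW-WH$ on the rest\;
Compute the positive and negative definite solutions $Z_\pm$ of $Z^2+\iu(HZ-ZH)=R^{\Ht}R$, and set $\Delta=(Z_+-Z_-)/2$\;
Split the coordinate space into orthogonal pieces $\mathcal U_k$ on which $\Delta$ has size about $4^k$, as described in Section~\ref{sec:algo}\;
Apply the standard Rayleigh--Ritz procedure to each subspace $W\mathcal U_k$\;
\Return{All vectors $x_j$ from steps 1 and 4, with $\theta_j=x_j^{\Ht}Ax_j$ and $r_j=\norm{(A-\theta_j)x_j}$\;}
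\end{algorithm2e}

Our second result concerns a general holomorphic matrix-valued function. If the wanted eigenvalues are those in a disc, then one singular value decomposition extracts them together with their Jordan chains (Theorem~\ref{thm:disc}). The error constant is the product of the norms of the function and its inverse on the boundary circle.

Several earlier methods avoid the failure of Ritz vectors. Refined \cite{Jia} and harmonic \cite{Morgan} Ritz vectors, and the enclosures in \cite{DaviesPlum}, are tied to a shift or a window. The closest method without a target is the second-order spectrum \cite{Davies,LevitinShargorodsky,BoultonStrauss}, which in our notation consists of the eigenvalues of $H+\iu Z_\pm$. It is free of spectral pollution and converges to isolated eigenvalues, but it leads to a non-Hermitian problem whose eigenvectors are not orthogonal. We are not aware of an earlier bound like \eqref{eq:main}.
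The difference $Z_+-Z_-$ is the classical gap between extremal Riccati solutions \cite{Willems}. Step~3 uses ideas from Lin's theorem on almost commuting matrices \cite{Lin}; precise credit is given after Lemma~\ref{lem:cut}.

Section~\ref{sec:stab} shows how the Ritz basis violates \eqref{eq:main}. Section~\ref{sec:algo} specifies the procedure, and Section~\ref{sec:theory} analyzes it. Section~\ref{sec:nep} treats non-Hermitian and nonlinear problems.

\begin{remark}
We work in exact arithmetic and count a dense eigenvalue, Schur or singular value decomposition of order $p$ as $\order(p^3)$ operations. The constant $\Gamma$ is obtained with the help of a compactness argument. We give no numerical value for it and make no claim about practical performance.
\end{remark}

\paragraph{Notation}
We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, $[B,D]=BD-DB$, and $A-t$ for $A-tI$. Projectors are orthogonal. The letter $C$ denotes absolute constants that may change between occurrences.

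\section{Limitations of the Ritz basis}\label{sec:stab}
If $\W$ contains a unit vector with residual $\eta$ at $t$, then \eqref{eq:main} forces $\min_j\norm{(A-t)x_j}\leq\Gamma\eta$. The Ritz basis has no such property, for two different reasons.

\begin{example}[A spurious Ritz value, from \cite{Shao}]
Let $A=\operatorname{diag}(-1,0,1)$, and let $\W$ be spanned by
\[
w_1=\bigl[\epsilon/\sqrt2,\ \sqrt{1-\epsilon^2},\ \epsilon/\sqrt2\bigr]^{\mathsf T}
\quad\text{and}\quad
w_2=\bigl[1/\sqrt2,\ 0,\ -1/\sqrt2\bigr]^{\mathsf T}.
\]
Then $\norm{Aw_1}=\epsilon$. The Ritz vectors are $x_\pm=(w_1\pm w_2)/\sqrt2$, and $\norm{Ax_\pm}\geq1/\sqrt2$. The loss is unbounded already for $m=2$.
\end{example}

\begin{example}[A Krylov subspace without spectral gaps]
Let $A$ have ones on the sub- and superdiagonal and zeros elsewhere, and let $\W$ be spanned by the first $m<n$ canonical basis vectors. With $h=\pi/(m+1)$, the Ritz vectors satisfy
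\[
\norm{Ax_j}^2=4\cos^2(jh)+\frac{2}{m+1}\sin^2(jh)\geq\frac{2}{m+1}.
\]
The vector $w\in\W$ with entries $\iu^{l}\sin(lh)$, $l\leq m$, has $\norm{Aw}\leq2h\norm{w}$. Here the loss is at least of order $\sqrt m$.
\end{example}

In both examples, diagonalizing $W^{\Ht}AW$ mixes directions of very different quality. The GRR procedure first separates these directions. It needs a measure of quality that does not depend on a shift, and this is the role of $\Delta$. Table~\ref{tab} compares the available guarantees.

\begin{table}[ht]
\centering\small
\caption{Extraction of interior eigenpairs of a Hermitian matrix.}\label{tab}
\begin{tabular}{lccl}
\toprule
& shift needed & orthonormal & guarantee\\ \midrule
Ritz & no & yes & separated Ritz values only\\
Refined, harmonic & yes & no & near the chosen shift\\
Second-order spectrum & no & no & isolated eigenvalues\\
Randomized Ritz & no & no & simple eigenvalues, in probability\\
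GRR & no & yes & all shifts, absolute constant\\ \bottomrule
\end{tabular}
\end{table}

\section{The graded Rayleigh--Ritz procedure}\label{sec:algo}
Let $\W_0$ be the span of the eigenvectors of $A$ that lie in $\W$. They are the vectors $Wy$ for which $y$ is an eigenvector of $H=W^{\Ht}AW$ annihilated by $R=AW-WH$. Since $A$ is Hermitian, $A-t$ preserves both $\W_0$ and $\W_0^\perp$. Thus \eqref{eq:main} splits into two parts, and it is an equality with $\Gamma=1$ for an orthonormal eigenbasis of $\W_0$. From now on we assume $\W_0=\{0\}$.

We use the following classical result \cite{LancasterRodman}. If $R$ annihilates no eigenvector of $F$, then $F^{\Ht}Z+ZF-Z^2+R^{\Ht}R=0$ has a unique positive definite solution, which can be computed from a Schur decomposition of order $2m$. Taking $F=\pm\iu H$ shows that
\begin{equation}\label{eq:ric}
Z^2+\iu[H,Z]=R^{\Ht}R
\end{equation}
has a positive definite solution $Z_+$ and a negative definite solution $Z_-$. We set
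\[
\Delta=\tfrac12(Z_+-Z_-),\qquad K=\tfrac12(Z_++Z_-),\qquad T=H+\iu K.
\]
For $k\in\mathbb Z$, the \emph{slice} $\V_k$ is the spectral subspace of $\Delta$ for $[4^k,4^{k+1})$, and $S_k$ is the projector onto it.

We do not use the slices themselves as pieces. The eigenvalues of $\Delta$ on the two sides of a threshold may be arbitrarily close, and then we have no control over the coupling of adjacent slices through $H$. The next lemma finds a place inside each slice where the coupling is weak.

\begin{lemma}\label{lem:cut}
Let $B,Y\in\C^{p\times p}$ be Hermitian with $\norm{Y}\leq1$. A deterministic algorithm computes, in $\order(p^3)$ operations, a projector $P$ such that $\norm{[B,P]}\leq C\norm{[B,Y]}$ and
\[
\norm{(I-P)y}\leq\tfrac1{16}\norm{y}\quad\text{if }Yy=y,
\qquad
\norm{Py}\leq\tfrac1{16}\norm{y}\quad\text{if }Yy=-y.
\]
\end{lemma}

The existence of $P$ follows from the sharp form of Lin's theorem due to Kachkovskiy and Safarov \cite{KachkovskiySafarov}, and the formulation by projectors goes back to Davidson \cite{Davidson}. Since we need an algorithm, Appendix~\ref{app} gives a direct proof. It combines the use of polar decompositions by Friis and R{\o}rdam \cite{FriisRordam} with the band limiting of Hastings \cite{Hastings}; see also \cite{Herrera}.

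Fix smooth functions $\varphi,\chi\colon\R\to[0,1]$. Let $\varphi=0$ on $(-\infty,2]$ and $\varphi=1$ on $[3,\infty)$. Let $\chi=1$ on $[2,3]$, with support in $(1,4)$. Put
\[
G_k=\varphi(4^{-k}\Delta)\quad\text{and}\quad\chi_k=\chi(4^{-k}\Delta).
\]
Apply Lemma~\ref{lem:cut} on $\V_k$ to the compressions of $H$ and $2G_k-I$, and call the result $P_k'$. Let $\Xi_k=P_k'-G_k$ on $\V_k$ and $\Xi_k=0$ on $\V_k^\perp$. Define $P_k$ as the spectral projector of
\[
\widetilde P_k=G_k+\chi_k\Xi_k\chi_k
\]
for the interval $(1/2,\infty)$. It preserves $\V_k$, vanishes on $\V_j$ for $j<k$, and is the identity on $\V_j$ for $j>k$. Hence the matrices
\[
E_k=P_k-P_{k+1}
\]
are mutually orthogonal projectors that sum to $I$. Their ranges $\mathcal U_k\subset\V_k\oplus\V_{k+1}$ are the pieces in Algorithm~\ref{alg}. Only nonzero slices require work, and $\sum_k(\dim\V_k)^3\leq m^3$. The whole procedure therefore costs $\order(nm^2+m^3)$ operations.

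\section{Convergence analysis}\label{sec:theory}
We use two standard facts about Hermitian matrices. First, if $f$ is smooth and either compactly supported or periodic, then
\begin{equation}\label{eq:comm}
\norm{[B,f(D)]}\leq C_f\norm{[B,D]}.
\end{equation}
This follows from Fourier expansion and $\norm{[B,e^{\iu\xi D}]}\leq\abs{\xi}\norm{[B,D]}$. It also applies to any smooth $f$ when the spectrum of $D$ lies in a fixed bounded interval. Second, if the spectra of $D_1$ and $D_2$ lie in two intervals at distance $\gamma>0$, then \cite[Chap.~VII]{Bhatia}
\begin{equation}\label{eq:sylv}
\norm{M}\leq\norm{D_1M-MD_2}/\gamma\qquad\text{for every matrix $M$ of compatible size.}
\end{equation}

\subsection{An exact residual identity}
The following lemma shows that no shift can push the residual of $Wy$ below $\norm{\Delta y}$. It also shows that the remaining part of the residual comes from a square matrix.

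\begin{lemma}\label{lem:id}
For all $t\in\R$ and $y\in\C^m$,
\begin{equation}\label{eq:id}
\norm{(A-t)Wy}^2=\norm{(T-t)y}^2+\norm{\Delta y}^2.
\end{equation}
Moreover, $\norm{\Delta^{-1/2}K\Delta^{-1/2}}\leq1$ and
\begin{equation}\label{eq:rel}
[\Delta,T]=-2\iu K\Delta,\qquad [H,\Delta]=\iu(\Delta K+K\Delta).
\end{equation}
\end{lemma}
\begin{proof}
Since $W^{\Ht}R=0$, we have $W^{\Ht}(A-t)^2W=(H-t)^2+R^{\Ht}R$. By \eqref{eq:ric}, this equals $(H+\iu Z_\pm-t)^{\Ht}(H+\iu Z_\pm-t)$ for either sign. As $H+\iu Z_\pm=T\pm\iu\Delta$, we obtain
\[
W^{\Ht}(A-t)^2W=(T-t)^{\Ht}(T-t)+\Delta^2\pm\iu\,(T^{\Ht}\Delta-\Delta T).
\]
The average of these two equations is \eqref{eq:id}. Their difference is $T^{\Ht}\Delta=\Delta T$, which rearranges to both formulas in \eqref{eq:rel}. Finally, $K+\Delta=Z_+\succ0$ and $K-\Delta=Z_-\prec0$, so $-\Delta\prec K\prec\Delta$.
\end{proof}

\subsection{Coupling between the pieces}
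Step~4 of Algorithm~\ref{alg} diagonalizes the Hermitian matrix $\Theta=\sum_kE_kHE_k$. We now show that $T$ differs from $\Theta$ by no more than the local size of $\Delta$.

\begin{lemma}\label{lem:coup}
For all $j,k\in\mathbb Z$, we have $\norm{E_j(T-\Theta)E_k}\leq C\,4^k2^{-\abs{j-k}}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:K}
\norm{S_jKS_k}\leq4\cdot2^{j+k}.
\end{equation}

\emph{Distant slices:}
Let $\abs{j-k}\geq2$. By \eqref{eq:rel}, the block $M=S_jTS_k$ satisfies $\Delta M-M\Delta=-2\iu S_jKS_k\Delta$. The spectra of $\Delta$ on $\V_j$ and $\V_k$ lie in intervals at distance at least $\frac34\,4^{\max\{j,k\}}$. Thus \eqref{eq:sylv} and \eqref{eq:K} yield
\begin{equation}\label{eq:far}
\norm{S_jTS_k}\leq C\,\frac{2^{j+k}\,4^{k}}{4^{\max\{j,k\}}}=C\,4^k2^{-\abs{j-k}}.
\end{equation}

\emph{Nearby slices:}
Let $H_k$ be the compression of $H$ to $\mathcal L_k=\bigoplus_{\abs{j-k}\leq2}\V_j$. The matrices $\Delta$, $G_k$, $\chi_k$, $\Xi_k$ and $P_k$ preserve $\mathcal L_k$, and in this step we restrict them to it. We claim that
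\begin{equation}\label{eq:near}
\norm{[H_k,P_k]}\leq C4^k.
\end{equation}
By \eqref{eq:rel} and \eqref{eq:K}, $\norm{[H_k,4^{-k}\Delta]}\leq C4^k$. Hence \eqref{eq:comm} gives
\[
\norm{[H_k,G_k]}+\norm{[H_k,\chi_k]}\leq C4^k.
\]
Let $B=S_kHS_k$. Then $\norm{[B,G_k]}\leq C4^k$, so Lemma~\ref{lem:cut} gives $\norm{[B,\Xi_k]}\leq C4^k$. Both $\chi_k$ and $\Xi_k$ vanish on $\V_k^\perp$, and therefore
\[
[H_k,\chi_k\Xi_k\chi_k]=[H_k,\chi_k]\Xi_k\chi_k+\chi_k[B,\Xi_k]\chi_k+\chi_k\Xi_k[H_k,\chi_k].
\]
Since $\norm{\Xi_k}\leq1$, this proves $\norm{[H_k,\widetilde P_k]}\leq C4^k$.

The range of $I-\chi_k$ lies in the sum of the eigenspaces of $2G_k-I$ for $\pm1$. So Lemma~\ref{lem:cut} also gives $\norm{\Xi_k(I-\chi_k)}\leq1/8$. On $\V_k$ we then have
\[
\norm{\widetilde P_k-P_k'}=\norm{(I-\chi_k)\Xi_k+\chi_k\Xi_k(I-\chi_k)}\leq1/4.
\]
On the other slices $\widetilde P_k$ is $0$ or $I$. Thus $\widetilde P_k$ has no eigenvalue in $(1/4,3/4)$. Applying \eqref{eq:sylv} to $P_kH_k(I-P_k)$ gives $\norm{[H_k,P_k]}\leq2\norm{[H_k,\widetilde P_k]}$, which proves \eqref{eq:near}.

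\emph{The pieces:}
Recall that $\mathcal U_k\subset\V_k\oplus\V_{k+1}$. For $j=k$, the block to be estimated is $\iu E_kKE_k$, and \eqref{eq:K} applies. For $\abs{j-k}\geq3$, it is $E_jTE_k$, and \eqref{eq:far} applies. For $1\leq\abs{j-k}\leq2$, it is $E_jHE_k+\iu E_jKE_k$, and \eqref{eq:K} handles the second term. Put $l=\max\{j,k\}$. Both pieces lie in $\mathcal L_l$, one in the range of $P_l$ and the other in its kernel. Hence $\norm{E_jHE_k}\leq\norm{[H_l,P_l]}\leq C4^k$.
\end{proof}

\subsection{Main result: one basis for all shifts}
\begin{theorem}\label{thm:main}
There is an absolute constant $\Gamma$ with the following property. For every Hermitian matrix $A$ and every subspace $\W$, Algorithm~\ref{alg} returns an orthonormal basis $x_1,\dots,x_m$ of $\W$ that satisfies \eqref{eq:main} for all $t\in\R$ and $c\in\C^m$. The algorithm is deterministic and uses $\order(nm^2+m^3)$ operations once $AW$ is available.
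\end{theorem}
\begin{proof}
Let $\widetilde\Delta=\sum_k4^kE_k$. It preserves each slice $\V_k$, where its eigenvalues belong to $\{4^{k-1},4^k\}$. Therefore
\[
\norm{\widetilde\Delta y}\leq\norm{\Delta y}\leq16\norm{\widetilde\Delta y}.
\]
By Lemma~\ref{lem:coup}, the $(j,k)$ block of $(T-\Theta)\widetilde\Delta^{-1}$ has norm at most $C2^{-\abs{j-k}}$. Summing over the block diagonals gives
\[
\norm{(T-\Theta)y}\leq C\norm{\widetilde\Delta y}.
\]
Insert these bounds into \eqref{eq:id} and use the triangle inequality in both directions. We obtain an absolute constant $\Gamma$ such that
\begin{equation}\label{eq:equiv}
\Gamma^{-1}\norm{(A-t)Wy}^2\leq\norm{(\Theta-t)y}^2+\norm{\widetilde\Delta y}^2\leq\Gamma\norm{(A-t)Wy}^2.
\end{equation}
The output has the form $x_j=Wy_j$, where each $y_j$ is an eigenvector of $\Theta$ lying in one piece. So $y_j$ is also an eigenvector of $\widetilde\Delta$, and the quadratic form in the middle of \eqref{eq:equiv} is diagonal in this basis. Applying \eqref{eq:equiv} to $\sum_jc_jy_j$ and to each $y_j$ proves \eqref{eq:main}. The cost was counted in Section~\ref{sec:algo}.
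\end{proof}

\subsection{Accuracy of the extracted eigenpairs}
The residual of $x_j$ at any shift is known from the output:
\[
d_j(t):=\norm{(A-t)x_j}=\bigl((\theta_j-t)^2+r_j^2\bigr)^{1/2}.
\]
Let $d_{(1)}(t)\leq\dots\leq d_{(m)}(t)$ be these numbers in increasing order. Let $\sigma_1(t)\leq\dots\leq\sigma_m(t)$ be the singular values of $(A-t)W$. No $q$-dimensional subspace of $\W$ has all its unit residuals at $t$ below $\sigma_q(t)$.

\begin{corollary}\label{cor}
The following statements hold for $1\leq q\leq m$.
\begin{enumerate}
\item[(i)] For every $t\in\R$, we have $\Gamma^{-1}\sigma_q(t)\leq d_{(q)}(t)\leq\Gamma\sigma_q(t)$. Every unit vector $w$ in the span of the $q$ basis vectors with the smallest $d_j(t)$ satisfies $\norm{(A-t)w}\leq\Gamma^2\sigma_q(t)$. The matrix $A$ has at least $q$ eigenvalues within distance $\Gamma d_{(q)}(t)$ of $t$.
\item[(ii)] Let $AV=V\Lambda$ with $V\in\C^{n\times q}$ orthonormal and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$. Let $g>0$ be the distance from the $\lambda_i$ to the other $n-q$ eigenvalues. Define
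\[
\eta=\min\{\norm{AU-U\Lambda}_F\colon U^{\Ht}U=I_q,\ \operatorname{range}U\subset\W\}.
\]
Let $X$ consist of the $q$ basis vectors with the smallest values of $\min_id_j(\lambda_i)$. Then
\[
\norm{\sin\angle(V,X)}_F\leq\Gamma\,\frac{\eta}{g}
\leq\sqrt2\,\Gamma\,\frac{\lambda_{\max}(A)-\lambda_{\min}(A)}{g}\,\norm{\sin\angle(V,\W)}_F.
\]
If $\Lambda=\lambda I$, the corresponding values satisfy $\sum_j\abs{\theta_j-\lambda}\leq\Gamma^2\eta^2/g$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from \eqref{eq:main} and the minimax principle. For its last claim, note that the $q$th smallest singular value of $A-t$ is at most $\sigma_q(t)$.

For (ii), let $U$ attain the minimum, and put $\rho_j=\min_id_j(\lambda_i)$ and $\omega_j=\norm{U^{\Ht}x_j}^2$. Apply \eqref{eq:main} to the $i$th column of $U$ with $t=\lambda_i$, and sum over $i$. This gives $\sum_j\omega_j\rho_j^2\leq\Gamma^2\eta^2$. Since $0\leq\omega_j\leq1$ and $\sum_j\omega_j=q$, the $q$ smallest $\rho_j^2$ sum to at most $\Gamma^2\eta^2$. The first bound now follows from $\norm{(I-VV^{\Ht})x_j}\leq\rho_j/g$.

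The principal vectors provide an admissible $U$ with $\norm{U-V}_F\leq\sqrt2\norm{\sin\angle(V,\W)}_F$. The second bound follows because $AU-U\Lambda=A(U-V)-(U-V)\Lambda$.
Finally, if $\Lambda=\lambda I$, then $\abs{s}\leq s^2/g$ for every eigenvalue $s$ of $A-\lambda$. Hence $\abs{\theta_j-\lambda}\leq\rho_j^2/g$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} involves only $H$ and $R^{\Ht}R$. It therefore holds for any self-adjoint operator whose domain contains $\W$. If the subspaces become dense in the graph norm, then $\min_jd_j(t)\to0$ exactly when $t$ belongs to the spectrum, including the essential spectrum. A Hermitian pencil $A_0-tA_1$ with $A_1\succ0$ is covered by taking $A=A_1^{-1}A_0$ with the inner product defined by $A_1$.
\end{remark}

\section{Non-Hermitian and nonlinear eigenvalue problems}\label{sec:nep}
For general problems the eigenvectors are not orthogonal, so \eqref{eq:main} cannot hold. A deterministic extraction with a constant independent of $\W$ is still possible if the wanted eigenvalues are specified by a disc, which we scale to be the unit disc.

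Let $A(z)=\sum_{l\geq0}A_lz^l\in\C^{n\times n}$ be holomorphic in a neighborhood of the closed disc and invertible on its boundary. Let $q\geq1$ be the number of zeros of $\det A$ in the disc, with multiplicity, and put
\[
\alpha=\max_{\abs{z}=1}\norm{A(z)},\qquad\beta=\max_{\abs{z}=1}\norm{A(z)^{-1}}.
\]
The Jordan chains of these eigenvalues form a pair $V\in\C^{n\times q}$, $J\in\C^{q\times q}$, where $J$ carries the eigenvalues with their partial multiplicities. This pair satisfies $\sum_lA_lVJ^l=0$ and $\bigcap_{j\geq0}\ker(VJ^j)=\{0\}$ \cite{GKS}. We call $(VM,M^{-1}JM)$ a \emph{spectral pair} for any invertible $M$. A spectral pair $(V,J)$ is \emph{normalized} if $\sum_{j\geq0}(VJ^j)^{\Ht}VJ^j=I$, which determines it up to a unitary $M$.

For $N\geq1$, form the block Toeplitz matrix
\[
\mathcal T_N=\begin{bmatrix}A_0W&A_1W&\cdots&A_{N-1}W\\&A_0W&\ddots&\vdots\\&&\ddots&A_1W\\&&&A_0W\end{bmatrix}.
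\]
Let the columns of $F$ be orthonormal right singular vectors for its $q$ smallest singular values. Partition $F$ into blocks $F_0,\dots,F_{N-1}\in\C^{m\times q}$. The extracted pair is
\[
X=WF_0,\qquad L=\sum_{j=0}^{N-2}F_j^{\Ht}F_{j+1}.
\]
For $N=q=1$, $X$ is the refined vector at the center of the disc. The construction draws on the splitting of singular values of Toeplitz sections \cite{BottcherSilbermann} and on the shift invariance used in ESPRIT \cite{RoyKailath}. Unlike resolvent-based methods \cite{Beyn,ShaoNakatsukasa}, it solves no linear system with $A(z)$.

\begin{theorem}\label{thm:disc}
For every $\W$ and $N$, at most $q$ singular values of $\mathcal T_N$ are smaller than $1/\beta$.
Let $(V,J)$ be a normalized spectral pair, let $\vartheta$ be the largest angle between a nonzero vector in $\operatorname{range}V$ and $\W$, and put $\epsilon=(\sin^2\vartheta+\norm{J^N}^2)^{1/2}$. If $\epsilon<1$, then at least $q$ singular values are at most $\alpha\epsilon$, and the normalized pair can be chosen such that
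\[
\norm{X-V}\leq\sqrt2\,\alpha\beta\,\epsilon
\quad\text{and}\quad
\norm{L-J}\leq2\sqrt2\,\alpha\beta\,\epsilon.
\]
\end{theorem}
\begin{proof}
Identify a square summable sequence $f=(f_0,f_1,\dots)$ in $\C^n$ with the function $\sum_jf_jz^{-j-1}$ on the unit circle. Let $P_-$ be the projector of $L^2$ onto these functions, and define $\mathcal Tf=P_-(Af)$. Then $(\mathcal Tf)_i=\sum_lA_lf_{i+l}$ and $\norm{\mathcal T}\leq\alpha$.

Multiplication by $A$ preserves the kernel of $P_-$. Therefore $f\mapsto P_-(A^{-1}f)$ is a right inverse of $\mathcal T$, of norm at most $\beta$. With $\mathcal N=\ker\mathcal T$, it follows that
\begin{equation}\label{eq:toep}
\beta^{-1}\dist(f,\mathcal N)\leq\norm{\mathcal Tf}\leq\alpha\dist(f,\mathcal N).
\end{equation}
By the Gohberg--Krein index theorem \cite{BottcherSilbermann}, the index of $\mathcal T$ equals the winding number $q$ of $\det A$. As $\mathcal T$ is onto, $\dim\mathcal N=q$. Hence the isometry $\Phi c=(VJ^jc)_{j\geq0}$ maps $\C^q$ onto $\mathcal N$.

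Let $\W_N$ consist of the sequences with $f_j\in\W$ for $j<N$ and $f_j=0$ otherwise. The matrix $\mathcal T_N$ represents the restriction of $\mathcal T$ to $\W_N$. Every subspace of dimension $q+1$ contains a unit vector orthogonal to $\mathcal N$, so \eqref{eq:toep} proves the first claim.

For a unit vector $c$, we have $\dist(\Phi c,\W_N)^2\leq\sin^2\vartheta+\norm{J^Nc}^2\leq\epsilon^2$. Thus the projection of $\mathcal N$ onto $\W_N$ is a $q$-dimensional subspace whose unit vectors lie within $\epsilon$ of $\mathcal N$. By \eqref{eq:toep}, the $q$th smallest singular value is at most $\alpha\epsilon$.

Let $\widehat\Phi c=(WF_0c,\dots,WF_{N-1}c,0,\dots)$. By \eqref{eq:toep} again, the unit vectors in the range of this isometry lie within $\alpha\beta\epsilon$ of $\mathcal N$. After a unitary change of $(V,J)$, we therefore have $\norm{\widehat\Phi-\Phi}\leq\sqrt2\,\alpha\beta\epsilon$. The first block of this difference is $X-V$. Finally, the backward shift $\mathcal S$ is a contraction with $J=\Phi^{\Ht}\mathcal S\Phi$ and $L=\widehat\Phi^{\Ht}\mathcal S\widehat\Phi$, which gives the bound on $L-J$.
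\end{proof}

The term $\norm{J^N}$ decays geometrically, because the eigenvalues of $J$ lie in the open disc. Once $\alpha\beta\epsilon<1$, the number of singular values below $1/\beta$ equals $q$, so no spurious eigenvalue is returned.

\section{Conclusion}
For Hermitian problems, one orthonormal basis of the trial subspace is near-optimal for every shift, and it can be computed deterministically at the asymptotic cost of the standard procedure. For general problems, a prescribed disc suffices for a deterministic extraction that allows any Jordan structure. We have not obtained a target-free result of this kind for non-Hermitian problems. A small explicit value of $\Gamma$ and a rounding error analysis also remain open.

\appendix
\section{Proof of Lemma~\ref{lem:cut}}\label{app}
For $\abs{\zeta}=1$, let $\pi(\zeta)=\zeta/\max\{\abs{\operatorname{Re}\zeta},\abs{\operatorname{Im}\zeta}\}$. This maps the unit circle onto the boundary of the square $[-1,1]+\iu[-1,1]$.

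\begin{lemma}\label{lem:polar}
For every $\epsilon>0$ there are $c,\delta_0>0$ with the following property. Let $X,Y$ be Hermitian matrices of any order and of norm at most one, with $\norm{[X,Y]}\leq\delta_0$. Let $U$ be a unitary polar factor of $X+\iu Y$, and write $\pi(U)=X'+\iu Y'$ with commuting Hermitian $X',Y'$. Then, for both $N=X$ and $N=Y$,
\[
(X'-X)^2+(Y'-Y)^2\preceq\epsilon^2I+c^2(I-N^2)^2.
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the compact set of pairs $(z,u)$ with $z=x+\iu y$ in the square, $\abs{u}=1$ and $z=u\abs{z}$. The continuous function $\abs{\pi(u)-z}^2$ on $\Sigma$ vanishes where $x^2=1$ or $y^2=1$. Hence there is a $c$ such that, on $\Sigma$,
\begin{equation}\label{eq:scalar}
\abs{\pi(u)-z}^2\leq\epsilon^2/2+c^2\min\{(1-x^2)^2,(1-y^2)^2\}.
\end{equation}
Suppose that no $\delta_0$ works with this $c$. Take a sequence of counterexamples whose commutators tend to zero. Let $z$ and $u$ be the images of the sequences $X+\iu Y$ and $U$ in the $C^*$-algebra of bounded matrix sequences modulo null sequences. Then $z$ is normal, $u$ is unitary and $z=u\abs{z}$. Since $u\abs{z}^2u^*=zz^*=\abs{z}^2$, the elements $u$ and $z$ generate a commutative $C^*$-algebra. Its characters map $(z,u)$ into $\Sigma$. By \eqref{eq:scalar}, both asserted inequalities hold in the quotient with $\epsilon^2/2$ in place of $\epsilon^2$. They therefore hold with $\epsilon^2$ for all late members of the sequence, a contradiction.
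\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
If $[B,Y]=0$, take the spectral projector of $Y$ for $(0,\infty)$. Otherwise, rescale $B$ so that $\norm{[B,Y]}=\delta$, where $\delta$ will be chosen at the end. We write $o(1)$ for terms whose norms are bounded by a function of $\delta$ alone that tends to zero with $\delta$. The \emph{support} of a vector refers to its expansion in eigenvectors of $B$.

\emph{Band limiting:}
Let $\kappa$ be the probability density proportional to $(\sin(s/4)/s)^4$. It has a finite first moment, and its Fourier transform $\widehat\kappa$ vanishes outside $(-1,1)$. Define
\[
Y_0=\int e^{\iu sB}Ye^{-\iu sB}\kappa(s)\,\mathrm ds.
\]
In an eigenbasis of $B$, with eigenvalues $b_a$, this multiplies $Y_{aa'}$ by $\widehat\kappa(b_a-b_{a'})$. Thus $Y_0$ enlarges supports by at most one. Also $\norm{Y_0}\leq1$, $\norm{[B,Y_0]}\leq\delta$ and $\norm{Y_0-Y}\leq C\delta$.

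\emph{One cell:}
For $\nu\in\mathbb Z$, the $\nu$th \emph{cell} is the spectral subspace of $B$ for $[10\nu-5,10\nu+5)$. Fix a smooth $h\colon\R\to[-1,1]$ with $h(s)=\pm1$ for $\pm s\geq1$. On the cell, let $X_\nu=h(B-10\nu)$, and let $Y_\nu$ be the compression of $Y_0$. By \eqref{eq:comm}, $\norm{[X_\nu,Y_\nu]}\leq C\delta$. Form $X_\nu'$ and $Y_\nu'$ as in Lemma~\ref{lem:polar}, and let $\Pi_\nu'$ be the spectral projector of $X_\nu'$ for $(0,\infty)$. It commutes with $Y_\nu'$.

Within the cell, let $Q_\pm$ be the spectral projectors for $\pm(B-10\nu)\geq1$, and let $Q_0=I-Q_+-Q_-$. Since $X_\nu Q_\pm=\pm Q_\pm$, Lemma~\ref{lem:polar} with $N=X_\nu$ gives
\[
(X_\nu'\mp I)Q_\pm=o(1),\qquad(Y_\nu'-Y_\nu)Q_\pm=o(1).
\]
The first relation implies $\Pi_\nu'Q_+=Q_++o(1)$ and $\Pi_\nu'Q_-=o(1)$. Hence $\Pi_\nu'=Q_0\Pi_\nu'Q_0+Q_++o(1)$. Let $\Pi_\nu$ be the spectral projector of $Q_0\Pi_\nu'Q_0+Q_+$ for $(1/2,\infty)$, and put $D_\nu=Q_0(Y_\nu'-Y_\nu)Q_0$. Then
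\begin{equation}\label{eq:cell}
\Pi_\nu=\Pi_\nu'+o(1),\qquad Y_\nu+D_\nu=Y_\nu'+o(1),\qquad[Y_\nu+D_\nu,\Pi_\nu]=o(1).
\end{equation}

\emph{Joining the cells:}
Extend $D_\nu$ by zero. Extend $\Pi_\nu$ by zero on the cells to the left and by the identity on those to the right. Then $\Pi_\nu$ vanishes where $B\leq10\nu-1$ and is the identity where $B\geq10\nu+1$. The matrices $\Omega_\nu=\Pi_\nu-\Pi_{\nu+1}$ are mutually orthogonal projectors that sum to $I$. Set
\[
\widetilde Y=Y_0+\sum_\nu D_\nu,\qquad\widehat Y=\sum_\nu\Omega_\nu\widetilde Y\Omega_\nu.
\]
Since $\widetilde Y$ enlarges supports by at most two, it is block tridiagonal with respect to the $\Omega_\nu$. The matrix $(I-\Pi_\nu)\widetilde Y\Pi_\nu$ involves only the $\nu$th cell, where it equals $(I-\Pi_\nu)(Y_\nu+D_\nu)\Pi_\nu$. By \eqref{eq:cell}, all off-diagonal blocks are $o(1)$, and so $\widehat Y=\widetilde Y+o(1)$.

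Let $P$ be the spectral projector of $\widehat Y$ for $(0,\infty)$. It commutes with $\widehat B=\sum_\nu10\nu\,\Omega_\nu$. On the $\nu$th cell, $\widehat B=10\nu-10(I-\Pi_\nu)$, so $\norm{B-\widehat B}\leq15$. Consequently, for every $\delta$,
\begin{equation}\label{eq:BP}
\norm{[B,P]}\leq30=(30/\delta)\norm{[B,Y]}.
\end{equation}

\emph{The eigenvectors of $Y$ for $\pm1$:}
Let $y$ be a unit vector with $Yy=\pm y$. Fix a smooth $\phi\colon\R\to[0,1]$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. Put $u_\nu=\phi(B-10\nu)y$ and $\Psi=\sum_\nu\phi(B-10\nu)$. Then $D_\nu y=D_\nu u_\nu$. The vector $(I-Y_0^2)u_\nu$ lies in the $\nu$th cell and equals $(I-Y_\nu^2)u_\nu$.

Fix $\epsilon>0$, and let $\delta$ be small enough for Lemma~\ref{lem:polar}. That lemma, with $N=Y_\nu$, and \eqref{eq:cell} give
\[
\norm{D_\nu y}\leq(\epsilon+o(1))\norm{u_\nu}+c\norm{(I-Y_0^2)u_\nu}.
\]
Different cells are orthogonal, so
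\[
\Bigl\lVert\sum_\nu D_\nu y\Bigr\rVert\leq\epsilon+o(1)+c\norm{(I-Y_0^2)\Psi y}.
\]
The matrix $\Psi$ is a smooth periodic function of $B$, so \eqref{eq:comm} yields $\norm{[\Psi,Y_0]}\leq C\delta$. Together with $\norm{(I-Y_0^2)y}\leq C\delta$, this bounds the last term by $Cc\,\delta$. As $\epsilon$ was arbitrary, we conclude that $(\widehat Y\mp I)y=o(1)$. Finally,
\[
\norm{(I-P)y}\leq\norm{(\widehat Y-I)y}\quad\text{and}\quad\norm{Py}\leq\norm{(\widehat Y+I)y}.
\]
Thus the two bounds by $1/16$ hold for all $\delta$ below an absolute threshold.

\emph{Choice of $\delta$:}
Try $\delta=1,\frac12,\frac14,\dots$, and accept the first projector that satisfies these two bounds, which can be checked directly. The number of trials is bounded by an absolute constant, so \eqref{eq:BP} gives the commutator estimate. Each trial requires eigenvalue decompositions of order $p$, and polar and eigenvalue decompositions on cells whose dimensions sum to $p$. The total cost is $\order(p^3)$.
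\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Beyn} W.-J. Beyn, An integral method for solving nonlinear eigenvalue problems, Linear Algebra Appl. 436 (2012).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BottcherSilbermann} A. B\"ottcher and B. Silbermann, \emph{Introduction to Large Truncated Toeplitz Matrices}, Springer, 1999.
\bibitem{BoultonStrauss} L. Boulton and M. Strauss, On the convergence of second-order spectra and multiplicity, Proc. R. Soc. A 467 (2011).
\bibitem{Davidson} K. R. Davidson, Almost commuting Hermitian matrices, Math. Scand. 56 (1985).
\bibitem{Davies} E. B. Davies, Spectral enclosures and complex resonances for general self-adjoint operators, LMS J. Comput. Math. 1 (1998).
\bibitem{DaviesPlum} E. B. Davies and M. Plum, Spectral pollution, IMA J. Numer. Anal. 24 (2004).
\bibitem{FriisRordam} P. Friis and M. R{\o}rdam, Almost commuting self-adjoint matrices: a short proof of Huaxin Lin's theorem, J. Reine Angew. Math. 479 (1996).
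\bibitem{GKS} I. Gohberg, M. A. Kaashoek and F. van Schagen, On the local theory of regular analytic matrix functions, Linear Algebra Appl. 182 (1993).
\bibitem{Hastings} M. B. Hastings, Making almost commuting matrices commute, Comm. Math. Phys. 291 (2009).
\bibitem{Herrera} D. Herrera, On Hastings' approach to Lin's theorem for almost commuting matrices, arXiv:2011.11800.
\bibitem{Jia} Z. Jia, Refined iterative algorithms based on Arnoldi's process for large unsymmetric eigenproblems, Linear Algebra Appl. 259 (1997).
\bibitem{JiaStewart} Z. Jia and G. W. Stewart, An analysis of the Rayleigh--Ritz method for approximating eigenspaces, Math. Comp. 70 (2001).
\bibitem{KachkovskiySafarov} I. Kachkovskiy and Yu. Safarov, Distance to normal elements in $C^*$-algebras of real rank zero, J. Amer. Math. Soc. 29 (2016).
\bibitem{LancasterRodman} P. Lancaster and L. Rodman, \emph{Algebraic Riccati Equations}, Oxford University Press, 1995.
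\bibitem{LevitinShargorodsky} M. Levitin and E. Shargorodsky, Spectral pollution and second-order relative spectra for self-adjoint operators, IMA J. Numer. Anal. 24 (2004).
\bibitem{Lin} H. Lin, Almost commuting selfadjoint matrices and applications, Fields Inst. Commun. 13 (1997).
\bibitem{Morgan} R. B. Morgan, Computing interior eigenvalues of large matrices, Linear Algebra Appl. 154--156 (1991).
\bibitem{RoyKailath} R. Roy and T. Kailath, ESPRIT: estimation of signal parameters via rotational invariance techniques, IEEE Trans. Acoust. Speech Signal Process. 37 (1989).
\bibitem{Shao} N. Shao, Stabilizing the Rayleigh--Ritz procedure by randomization, arXiv:2604.01037 (2026).
\bibitem{ShaoNakatsukasa} N. Shao and Y. Nakatsukasa, Convergence analysis of a nonlinear eigensolver based on rational approximation of the resolvent, arXiv:2607.10377 (2026).
\bibitem{Willems} J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, IEEE Trans. Automat. Control 16 (1971).
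\end{thebibliography}

\end{document}
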